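\documentclass[envcountsect,envcountsame,leqno]{llncs}
\usepackage{amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\newcommand{\crg}{\mathrm{cr}}
\newcommand{\crgapx}{\mathrm{cr}^{\mathrm{aprx}}}
\newcommand{\ins}{\mathrm{ins}}
\newcommand{\insapx}{\mathrm{ins}^{\mathrm{aprx}}}
\newcommand{\lowc}{\mathrm{low}}
\newcommand{\upc}{\mathrm{up}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\mc}{\mathrm{mc}}
\newcommand{\T}{\mathcal T}
\newcommand{\eps}{\varepsilon}
\newcommand{\defend}{\hfill$\diamond$}
\spnewtheorem{defn}[theorem]{Definition}{\bf}{\rm}
\spnewtheorem{claimx}[theorem]{Claim}{\bf}{\it}
\spnewtheorem{alg}[theorem]{Algorithm}{\bf}{\rm}

\begin{document}
\title{An Asymptotically Optimal Additive\\ Approximation of Multiple Edge Insertion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Consider a connected planar graph $G$ of size $n$ and maximum degree $\Delta$, and a set $F$ of $k$ new edges. In the \emph{multiple edge insertion} problem (MEI), one draws $G+F$ with as few crossings as possible while no two edges of $G$ may cross. Chimani and Hlin\v en\'y approximated MEI with additive error $O(\Delta k\log k+k^2)$, and showed that no smaller error can be certified by the lower bound they use. We give an algorithm with additive error at most $2\Delta k+k^2$ and the same running time $O(kn+k^2)$.

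This error is optimal up to a constant factor. For some absolute constant $c_0>0$, it is NP-hard to achieve the error $c_0(\Delta k+k^2)$, whether $\Delta$ is constant or grows like any polynomial in~$k$. Our algorithm also removes the term $\Delta k\log k$ from the insertion-based approximation of the crossing number of $G+F$.
\end{abstract}

\section{Introduction}

The crossing number $\crg(G)$ is the least number of edge crossings with which a graph $G$ can be drawn in the plane. Its computation is NP-hard even if the deletion of one edge makes the graph planar~\cite{CM13}, and it has no approximation scheme unless $\mathrm P=\mathrm{NP}$~\cite{Cab13}. For graphs of low degree, an intricate randomized algorithm achieves a ratio subpolynomial in the size of the graph~\cite{CT22}.

If the graph becomes planar after deleting a few edges, then one can ask for guarantees that do not depend on its size at all. The usual approach is to embed the planar part and to put the deleted edges back. This leads to the problem studied here.

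\begin{defn}[Multiple edge insertion, MEI]
Let $G$ be a planar graph and let $F$ be a set of new edges with ends in $V(G)$. A \emph{solution} of $\mathrm{MEI}(G,F)$ is a drawing of $G+F$ in which no two edges of $G$ cross. The least number of crossings in a solution is denoted by $\ins(G,F)$.\defend
\end{defn}

Throughout, $k:=|F|\ge1$, $n:=|V(G)|+|E(G)|$, and $\Delta$ is the maximum degree of~$G$. The problem is NP-hard~\cite{Zie01}. For connected $G$, it can be solved in linear time if $k=1$~\cite{GMW05}, and in polynomial time if $F$ is a star~\cite{CGMW09}. It is fixed-parameter tractable in $k$ if the cut vertices of $G$ have bounded degrees~\cite{CH23}.

For unrestricted $k$, Chuzhoy et al.~\cite{CMS11} gave an insertion algorithm with a multiplicative guarantee relative to $\crg(G+F)+k$. To our knowledge, the best additive guarantee is that of Chimani and Hlin\v en\'y~\cite{CH17}. For connected $G$ they find, in $O(kn+k^2)$ time, a solution with
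\begin{equation}\label{eq:old}
\ins(G,F)+O(\Delta k\log k+k^2)
\end{equation}
crossings. Their analysis compares the solution with $\sum_{f\in F}\ins(G,\{f\})$, and they prove that this sum can be $\Omega(\Delta k\log k+k^2)$ below the optimum. Any improvement of \eqref{eq:old} thus needs a stronger lower bound. They also point out that their examples leave the approximability of MEI itself undecided.

We determine the order of the best additive error attainable in polynomial time. The upper bound is the following.

\begin{theorem}\label{thm:main}
Let $G$ be a connected planar graph and $F$ a set of $k$ new edges. Algorithm~\ref{alg:main} computes, in $O(kn+k^2)$ time, a solution of $\mathrm{MEI}(G,F)$ whose number of crossings satisfies
\begin{equation}\label{eq:main}
\insapx(G,F)\ \le\ \ins(G,F)+4k\lfloor\Delta/2\rfloor+k^2 .
\end{equation}
As a solution of the crossing number problem, the same drawing satisfies
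\begin{equation}\label{eq:maincr}
\crgapx(G+F)\ \le\ 2k\lfloor\Delta/2\rfloor\cdot\big(\crg(G+F)+2\big)+k^2 .
\end{equation}
For $0<\eps\le\frac12$, the term $k^2$ in both bounds can be replaced by $\binom k2+\eps k^2$, with running time $O(kn/\eps+k^2)$.
\end{theorem}

The lower bound matches it at every polynomial growth rate of the degree.

\begin{theorem}\label{thm:hard}
There is an absolute constant $c_0>0$ with the following property. Let $\Delta(k)\ge2$ be a polynomially bounded integer function that is computable in time polynomial in~$k$. Then it is NP-hard to approximate $\ins(G,F)$ with additive error $c_0\big(\Delta(k)\,k+k^2\big)$ on instances in which $G$ is connected, $G$ has maximum degree at most $\Delta(k)$, and $G+F$ is simple.
\end{theorem}

Thus \eqref{eq:main} improves the order of the error in \eqref{eq:old} whenever $\Delta$ grows faster than $k/\log k$, and by the full factor $\log k$ when $\Delta\ge k$. For smaller $\Delta$ both errors are $\Theta(k^2)$, which Theorem~\ref{thm:hard} shows to be unavoidable. Connectivity cannot be dropped either: without it, every error polynomial in $k$ is NP-hard to achieve already for $\Delta=4$ (Proposition~\ref{prop:disc}).

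The idea of the algorithm is as follows. In a rooted tree, the distance from a vertex to an ancestor is the difference of their distances from the root. The dual of an embedding of $G$ is tree-like along the $1$- and $2$-cuts of $G$, and the same identity holds there with error $O(\Delta)$. We use it a constant number of times per edge of $F$. This leaves only distances from a single root face, which dynamic programming can optimize for all the edges together.

The dynamic program is modelled on the star insertion algorithm of Chimani et al.~\cite{CGMW09}, and it orders parallel components by Smith's ratio rule~\cite{Smi56}. Cutting an inserted edge at a small vertex cut, for $\lfloor\Delta/2\rfloor$ extra crossings, is taken from~\cite{CH17}. The main new step lets an edge leave the dynamic program before it reaches the root (Lemmas~\ref{lem:units} and~\ref{lem:release}). The quadratic part of Theorem~\ref{thm:hard} adapts a reduction of Cabello~\cite{Cab13}.

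\section{Decompositions and Dual Distances}

Graphs may have parallel edges but no loops, and embeddings are in the sphere. For faces $\alpha,\beta$ of an embedding $\Gamma$, let $d(\alpha,\beta)=d_\Gamma(\alpha,\beta)$ be their distance in the dual graph. The distance between two sets of faces is the least distance between their members, and a vertex stands for the set of its incident faces. Put $\delta:=\lfloor\Delta/2\rfloor$. Going around a vertex the shorter way shows that
\begin{equation}\label{eq:vertex}
d(\alpha,\beta)\le\delta\quad\text{if $\alpha$ and $\beta$ are incident with a common vertex.}
\end{equation}

For an embedding $\Gamma$ of the connected graph $G$, let $D(\Gamma):=\sum_{uv\in F}d_\Gamma(u,v)$, and let $D^*:=\min_\Gamma D(\Gamma)$. This is the least possible number of crossings between $F$ and $G$ in a solution, so $D^*\le\ins(G,F)$. Two edges of $F$ that cross twice can exchange their arcs between the crossings, which does not change the total number of crossings with~$G$. We use the algorithmic form of this fact.

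\begin{lemma}[\cite{CH17}, step (5) of the algorithm and its runtime analysis]\label{lem:draw}
Given an embedding $\Gamma$ of $G$, one can draw $F$ into $\Gamma$ with at most $D(\Gamma)+\binom k2$ crossings in $O(kn+k^2)$ time.
\end{lemma}

Our task is therefore to find an embedding $\Gamma$ with $D(\Gamma)$ close to $D^*$.

\subsection{Reduction to blocks}

Fix a vertex $v_0$ of $G$. The \emph{root} $c_B$ of a block $B$ is its vertex nearest to~$v_0$. Every vertex $x\ne v_0$ is a non-root vertex of exactly one block $B(x)$. Declaring $c_{B(x)}$ to be the parent of $x$ defines a tree on $V(G)$ rooted at~$v_0$.

\begin{defn}[Block instances]\label{def:block}
Every block $B$ receives a multiset $U_B$ of vertices and a multiset $F_B$ of vertex pairs. For $uv\in F$, take the $u$--$v$ path in the tree above, and let $o$ be its topmost vertex. Add each vertex $x\ne o$ of the path to $U_{B(x)}$, with one exception: if $o$ has two neighbors $x,y$ on the path and $B(x)=B(y)$, then add the pair $xy$ to $F_{B(x)}$ instead of adding $x$ and $y$ to $U_{B(x)}$.

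A \emph{rooted embedding} $\mathcal E=(\Gamma,\rho)$ of $B$ is an embedding $\Gamma$ of $B$ with a face $\rho$ incident with~$c_B$. For each vertex $x$ of $B$, fix a face $\hat x$ at $x$ that is nearest to~$\rho$. Put
\begin{align*}
\lowc_B(\mathcal E)&:=\sum_{x\in U_B}d(x,\rho)+\sum_{xy\in F_B}d(x,y),\\
\upc_B(\mathcal E)&:=\sum_{x\in U_B}d(x,\rho)+\sum_{xy\in F_B}d(\hat x,\hat y).
\end{align*}
Finally, let $k_1:=\sum_B|F_B|\le k$.\defend
\end{defn}

\begin{lemma}\label{lem:blocks}
{\rm(a)} $\sum_B\min_{\mathcal E}\lowc_B(\mathcal E)\le D^*+2\delta(k-k_1)$.

{\rm(b)} From rooted embeddings $\mathcal E_B$ of all the blocks one can compute, in $O(n)$ time, an embedding $\Gamma$ of $G$ with $D(\Gamma)\le\sum_B\upc_B(\mathcal E_B)$.
\end{lemma}

\begin{proof}
(a) Take an embedding attaining $D^*$ and a face $\rho$ at~$v_0$. Restrict the embedding to a block $B$, and let $\rho_B$ be the face of the restriction that contains~$\rho$. If $c_B\ne v_0$, then the component of $G-c_B$ containing $v_0$ avoids $B$, and so it lies in~$\rho_B$. In either case, $\rho_B$ is incident with~$c_B$. Similarly, a vertex of $G$ whose nearest vertex in $B$ is $x$ either equals $x$ or lies in a face of $B$ incident with~$x$.

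Draw $uv\in F$ with $d(u,v)$ crossings. If $uv$ contributes $xy$ to $F_B$, then it crosses $B$ at least $d(x,y)$ times, where distances now refer to~$B$. Suppose it contributes $x$ to~$U_B$. If $c_B\ne o$, then one end of $uv$ lies in $\rho_B$, and $uv$ crosses $B$ at least $d(x,\rho_B)$ times. If $c_B=o$, it crosses $B$ at least $d(x,c_B)\ge d(x,\rho_B)-\delta$ times. The last case occurs at most twice per edge, and never for the $k_1$ exceptional edges. The blocks are edge-disjoint, so summing gives~(a).

(b) Attach the blocks from the root downwards. A block $B$ with root $c\ne v_0$ is placed into the face $\hat c$ of $B(c)$, with its root face outside. Blocks with a common root, including those with root $v_0$, are placed side by side. The dual of the result arises from the duals of the blocks by identifying each root face with the corresponding $\hat c$, and the root faces at $v_0$ with each other. For each $uv\in F$, the dual paths counted for $uv$ in the sums $\upc_B$ now concatenate to a dual walk from $u$ to~$v$.
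\qed\end{proof}

If $B$ has two vertices, then $\lowc_B=\upc_B=0$ for every rooted embedding. We therefore fix a block $B$ with at least three vertices, and write $c:=c_B$.

\subsection{SPR-trees and their networks}

We use the SPQR-tree~\cite{DT96} of $B$ without Q-nodes, called the \emph{SPR-tree} $\T$ in~\cite{CH17}. It has linear size and can be built in linear time~\cite{GM01,HT73}. Each node $\nu$ has a \emph{skeleton} $S_\nu$ on a subset of $V(B)$. The skeleton is a cycle of length at least three (S-node), a bundle of at least three parallel edges (P-node), or a simple triconnected graph (R-node). A skeleton edge $e$ is either a \emph{real} edge of $B$, or it is \emph{virtual} and has a \emph{twin} $\bar e$ with the same ends in the skeleton of an adjacent node~$\mu$.

The \emph{network} $H_e\subseteq B$ is $e$ itself if $e$ is real. Otherwise it is the union of the networks of the edges of $S_\mu-\bar e$, and the nodes on the $\mu$-side of the tree edge $\nu\mu$ are said to lie \emph{behind}~$e$. The ends of $e$ are the \emph{poles} of $H_e$, and its other vertices are \emph{inner}. Let $n_e:=|E(H_e)|$. We need the following standard facts~\cite{DT96,GMW05}.
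\begin{enumerate}[i)]
\item The embeddings of $B$ correspond to independent choices of embeddings of the skeletons. For S- and R-nodes the choice is unique up to mirroring.
\item Every vertex of $B$ belongs to $S_\nu$ or is an inner vertex of exactly one $H_e$ with $e\in E(S_\nu)$. Likewise, every face of an embedding of $B$ either corresponds to a face of $S_\nu$, with the same incident vertices of $S_\nu$, or is an \emph{inner face} of exactly one such $H_e$ and is bounded by edges of $H_e$ only.
\item The two faces of $S_\nu$ next to $e$ are the \emph{sides} of~$e$. The duals of the edges of $H_e$ form a connected graph $H_e^*$ that meets the rest of the dual only in the two sides. The distance between the sides in $H_e^*$ is the size of a minimum edge cut between the poles in~$H_e$. We call it the \emph{width}~$w_e$. It does not depend on the embedding, and $1\le w_e\le n_e$.
\end{enumerate}
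In particular, distances between faces of $S_\nu$ can be read off the dual of $S_\nu$, with the widths as edge lengths.

The nodes whose skeletons contain $c$ form a subtree~$\T_c$. We root $\T$ at a node $\nu_0\in\T_c$. The edge of $S_\nu$ leading to the parent of $\nu$ is its \emph{parent edge}. All the other edges, real or virtual, are \emph{child edges}. Note that $c$ is never an inner vertex of the network of a child edge.

\subsection{Cutting the pairs into units}

We next replace each pair of $F_B$ by at most two requests that run towards the root of~$\T$.

\begin{defn}[Units]\label{def:units}
Let $xy\in F_B$. Descend from $\nu_0$ as long as $x$ and $y$ are inner vertices of the network of the same child edge, and let $\lambda$ be the node at which this stops. We treat $x$ as follows, and $y$ likewise.
\begin{enumerate}[i)]
\item If $x\in V(S_\lambda)$, let $A_x$ be the set of faces of $S_\lambda$ incident with~$x$.
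\item Otherwise, $x$ is an inner vertex of $H_{e_x}$ for a child edge $e_x$ of~$\lambda$. Let $A_x$ consist of the two sides of~$e_x$. We create a \emph{unit} $t$ located at $x_t:=x$, and put $A_t:=A_x$. The unit is \emph{free} if $c$ is a pole of $H_{e_x}$, and it is \emph{bound to $e_x$} otherwise.
\end{enumerate}
In addition, every element $x$ of $U_B$ gives a free unit located at~$x$.\defend
\end{defn}

A block has at most $2k$ units, and all the blocks together have at most $2k$ bound units. For a rooted embedding $\mathcal E=(\Gamma,\rho)$, write $p:=d(\rho,\cdot)$ and define
\begin{align}
C^+(\mathcal E)&:=\sum_{t\text{ free}}p(x_t)+\sum_{t\text{ bound}}d(x_t,A_t),\label{eq:cplus}\\
C^-(\mathcal E)&:=\sum_{t\text{ free}}p(x_t)+\sum_{t\text{ bound}}\Big(p(x_t)-\max_{\alpha\in A_t}p(\alpha)\Big).\label{eq:cminus}
\end{align}
The algorithm need not minimize either cost. By the next lemma, it suffices to find an embedding whose cost $C^-$ is not much larger than the minimum of~$C^+$.

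\begin{lemma}\label{lem:units}
Any two rooted embeddings $\mathcal E,\mathcal E'$ of $B$ satisfy
\[
\upc_B(\mathcal E)-\lowc_B(\mathcal E')\ \le\ C^-(\mathcal E)-C^+(\mathcal E')+4\delta|F_B| .
\]
\end{lemma}

\begin{proof}
The elements of $U_B$ contribute equally to both sides. Consider a pair $xy\in F_B$ with $s$ units, of which $s_b$ are bound. Let $\sigma^\pm$ be the contribution of these units to~$C^\pm$. Put $\kappa:=d(A_x,A_y)$ if $\lambda$ is an S- or R-node, and $\kappa:=0$ if it is a P-node. This number does not depend on the embedding. It is enough to show that, in every rooted embedding,
\begin{align}
\sigma^++\kappa&\le d(x,y)+(2-s_b)\delta,\label{eq:u1}\\
d(\hat x,\hat y)&\le\sigma^-+\kappa+(2+s_b)\delta.\label{eq:u2}
\end{align}

Take a shortest dual path from $x$ to~$y$. If $x\in V(S_\lambda)$, prolong it by at most $\delta$ edges so that it starts in $A_x$, and do the same for~$y$. The resulting walk visits a face of $S_\lambda$, since $e_x\ne e_y$ when both exist. The first such face is in $A_x$ and the last one is in~$A_y$. Hence
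\[
d(x,A_x)+\kappa+d(y,A_y)\le d(x,y)+(2-s)\delta .
\]
If $x$ gives a free unit, then both faces of $A_x$ are incident with $c$, and so $p(x)\le d(x,A_x)+\delta$. The same holds for~$y$. There are $s-s_b$ free units, and \eqref{eq:u1} follows.

For \eqref{eq:u2} we choose a face $\varphi_x$ and a vertex $a_x$ of $S_\lambda$ that is incident with $\varphi_x$ and with every face of~$A_x$.
\begin{itemize}
\item If $x\in V(S_\lambda)$, take $\varphi_x:=\hat x$ and $a_x:=x$.
\item If $x$ gives a free unit, take $\varphi_x:=\rho$ and $a_x:=c$. Then $d(\hat x,\varphi_x)=p(x)$.
\item If $x$ gives a bound unit, then $c\notin V(H_{e_x})$, so $\rho$ is not an inner face of~$H_{e_x}$. A shortest dual path from $\hat x$ to $\rho$ therefore contains a side $\varphi_x$ of~$e_x$. Let $a_x$ be either pole. By \eqref{eq:vertex}, $d(\hat x,\varphi_x)=p(x)-p(\varphi_x)\le p(x)-\max_{\alpha\in A_x}p(\alpha)+\delta$.
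\end{itemize}
With the same choice for $y$, we get $d(\hat x,\varphi_x)+d(\hat y,\varphi_y)\le\sigma^-+s_b\delta$. Finally, $d(\varphi_x,\varphi_y)\le\kappa+2\delta$ by \eqref{eq:vertex}, applied at $a_x$ and~$a_y$. For a P-node we use here that every face of $S_\lambda$ is incident with both $a_x$ and~$a_y$.
\qed\end{proof}

\section{MEI Approximation Algorithm}

The algorithm summarizes each network by a function of two integers, which stand for the distances from the root face to the two sides. We first define the costs that this function estimates.

Let $e$ be a child edge, or the parent edge of a node of~$\T_c$. A unit located at an inner vertex of $H_e$ is \emph{settled in $e$} if it is bound to an edge $g$ with $H_g\subseteq H_e$. Otherwise it is \emph{active in~$e$}. The \emph{load} $m_e$ is the number of units active in~$e$. The load $m_x$ of a vertex $x$ is the number of units located at~$x$. No node of $\T_c$ lies behind an edge to which a unit is bound. Hence, for $\nu\in\T_c$, every bound unit is settled in some edge of~$S_\nu$.

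An \emph{embedding $\Gamma$ of $H_e$} is a choice of embeddings of the skeletons behind~$e$. It determines $H_e^*$ with a left and a right side, and mirroring exchanges the two. Let $l$ and $r$ denote the distances in $H_e^*$ from the left and the right side. For integers $L,R$ with $|L-R|\le w_e$, define the \emph{potential} of faces and inner vertices by
\begin{equation}\label{eq:pot}
p:=\min(L+l,\ R+r).
\end{equation}
The two sides then have potentials $L$ and~$R$. Define $C_e^+(\Gamma;L,R)$ and $C_e^-(\Gamma;L,R)$ by \eqref{eq:cplus} and \eqref{eq:cminus}, using this $p$, with the active units in place of the free ones and the settled units in place of the bound ones.

\subsection{Profiles, and releasing a unit}

\begin{defn}[Profile]
A \emph{profile} of \emph{load} $m$ and \emph{width} $w$ is a function
\[
f(L,R)=K+\sum_{i=1}^m\min(L,R+z_i)
\]
on $\mathbb Z^2$, stored as the integers $K$ and $-w\le z_1\le\dots\le z_m\le w$. It is \emph{symmetric} if $f(L,R)=f(R,L)$ for all $L,R$.\defend
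\end{defn}

A profile is concave, and inspection of each summand gives
\begin{equation}\label{eq:clamp}
f(L,R)=f\big(\min(L,R+w),\ \min(R,L+w)\big).
\end{equation}
We always have $f(L,R)\le K+mL$, with equality if $R\ge L+w$. Also, each summand is at least $\min(L,R)-w$. So a symmetric profile satisfies
\begin{equation}\label{eq:lin}
K+m\min(L,R)-mw\ \le\ f(L,R)\ \le\ K+m\min(L,R),
\end{equation}
with equality on the right if $|L-R|\ge w$.

\begin{claimx}\label{clm:min}
The minimum of two profiles of load $m$ and width $w$ is again such a profile. It can be computed in $O(m+1)$ time.
\end{claimx}

\begin{proof}
For a profile, $f(y+1,0)-f(y,0)$ is the number of $i$ with $z_i>y$. Hence an integer-valued $f$ is a profile exactly if $f(L,R)=mR+f(L-R,0)$ and the function $y\mapsto f(y,0)$ is concave, with increments $m$ for $y<-w$ and $0$ for $y\ge w$. These properties are preserved by taking a minimum. To compute it, merge the two lists of numbers~$z_i$. Between consecutive entries, both functions of $y$ are linear, and so they change order at most once.
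\qed\end{proof}

The next operation removes one unit from a profile. The profile does not record which unit is to leave, and part (b) shows that this information is not needed. Let $f$ be a symmetric profile of load $m\ge1$ and width $w$, and let $f^\circ$ arise from $f$ by omitting the summand with~$z_m$. The \emph{release} of $f$ is
\[
f'(L,R):=\min\big(f^\circ(L,R),\,f^\circ(R,L)\big).
\]
Exchanging the arguments of a profile gives a profile, because $\min(R,L+z)=z+\min(L,R-z)$. Thus $f'$ is a symmetric profile of load $m-1$ and width $w$, and it is computed in $O(m)$ time.

\begin{lemma}\label{lem:release}
{\rm(a)} $f'(L,R)\ge f(L,R)-\max(L,R)$.

{\rm(b)} Let $h$ be nondecreasing in both arguments, and let $a,b$ be numbers. If $f(L,R)\le h(L,R)+\min(L+a,R+b)$ whenever $|L-R|\le w$, then $f'(L,R)\le h(L,R)+\min(a,b)$ whenever $|L-R|\le w$.
\end{lemma}

\begin{proof}
We have $f(L,R)\le f^\circ(L,R)+L$ and $f(L,R)=f(R,L)\le f^\circ(R,L)+R$, which gives~(a). For (b), let $|L-R|\le w$ and put $L':=\min(L,R+z_m)$. Then $|L'-R|\le w$. Since $z_m$ is the largest of the~$z_i$,
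\[
f^\circ(L,R)=f^\circ(L',R)=f(L',R)-L'\le h(L',R)+a\le h(L,R)+a .
\]
As $f$ is symmetric, the same argument with the two variables exchanged gives $f^\circ(R,L)\le h(L,R)+b$.
\qed\end{proof}

\subsection{Composing profiles in a skeleton}

Let $e$ be a virtual edge with its twin $\bar e$ in $S_\mu$, and let $S$ be an embedding of~$S_\mu$. Suppose that every edge $g\ne\bar e$ of $S$ has a symmetric profile $f_g$ of load $m_g$ and width~$w_g$. Denote the sides of $g$ by $\alpha_g,\beta_g$. Define $p$ by \eqref{eq:pot}, where $l$ and $r$ are the distances from the two sides of $\bar e$ in the weighted dual of $S$ without the dual edge of~$\bar e$. Put
\begin{equation}\label{eq:V}
V_S(L,R):=\sum_{g\ne\bar e}f_g\big(p(\alpha_g),p(\beta_g)\big)+\sum_x m_x\,p(x),
\end{equation}
where $x$ ranges over the vertices of $S$ other than the ends of~$\bar e$. The mirror image of $S$ gives the function $V_S(R,L)$.

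\begin{claimx}\label{clm:compose}
$V_S$ is a profile of width $w_e$ whose load is the sum of the loads in~\eqref{eq:V}. If $j$ of these loads are positive, it can be computed in $O(|S|+jk)$ time.
\end{claimx}

\begin{proof}
A summand $\min(p(\alpha),p(\beta)+z)$ of some $f_g$ equals $a+\min(L,R+b-a)$, where
\[
a=\min\big(l(\alpha),l(\beta)+z\big),\qquad b=\min\big(r(\alpha),r(\beta)+z\big).
\]
Since $|l-r|\le w_e$ on every face, $|b-a|\le w_e$. Each $p(x)$ has the same form, so $V_S$ is a profile. As functions of $z$, both $a$ and $b$ have slope $1$ up to some point and slope $0$ afterwards. Hence $b-a$ is monotone in $z$, and every $f_g$ yields a sorted list. We merge the $j$ lists in $O(jk)$ time. The distances $l,r$ are found in linear time~\cite{HKRS97}.
\qed\end{proof}

A P-node has too many embeddings to try them all. Here an embedding is a left-to-right order $\pi$ of the edges other than~$\bar e$. Let $a_j$ and $b_j$ be the total widths of the edges to the left and to the right of an edge~$j$. The sides of $j$ have potentials $\min(L+a_j,R+b_j+w_j)$ and $\min(R+b_j,L+a_j+w_j)$. So \eqref{eq:clamp} gives
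\begin{equation}\label{eq:Vpi}
V_\pi(L,R)=\sum_j f_j(L+a_j,\ R+b_j).
\end{equation}

We restrict the orders as follows. Merge all the edges of load zero, if there are any, into one edge, adding their widths and their constant profiles. Then number the edges so that $m_1/w_1\le m_2/w_2\le\cdots$. An order is \emph{$q$-nested} if it can be built by starting with the edge $q$ and adding the others by increasing number, each at the far left or the far right. Let $P_q$ be the minimum of $V_\pi$ over all $q$-nested orders.

To compute $P_q$, start with $P:=f_q$ and $w:=w_q$. For each further edge $j$, replace $P(L,R)$ by
\begin{equation}\label{eq:rec}
\min\big\{P(L,R+w_j)+f_j(L+w,R),\ \ P(L+w_j,R)+f_j(L,R+w)\big\},
\end{equation}
and then increase $w$ by~$w_j$. This is correct by~\eqref{eq:Vpi}. Each step yields a symmetric profile and takes $O(k)$ time, by merging sorted lists and Claim~\ref{clm:min}.

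\begin{lemma}\label{lem:parallel}
Let $\eta\ge0$, and let the set $Q$ contain the edge $1$ and every edge $j$ with $m_jw_j>\eta$. Then $\min_{q\in Q}P_q\le V_\pi+\eta$ for every order $\pi$ of the original, unmerged edges.
\end{lemma}

\begin{proof}
Fix $L,R$ and put $y_j:=(L+a_j)-(R+b_j)$. If $j'$ is the right neighbor of $j$, then $y_j+w_j=y_{j'}-w_{j'}$. Hence there is an edge $q$ such that $y_j\le-w_j$ for all $j$ to its left and $y_j\ge w_j$ for all $j$ to its right. Call these the left and the right group, and call $q$ the middle edge. Let $K_j$ be the constant of~$f_j$. By the equality case of \eqref{eq:lin}, $V_\pi(L,R)$ equals
\[
T:=f_q(L+a_q,R+b_q)+\sum_{j\text{ left}}\big(K_j+m_j(L+a_j)\big)+\sum_{j\text{ right}}\big(K_j+m_j(R+b_j)\big).
\]
If $m_qw_q\le\eta$, we dispense with the middle edge: it joins the left group if $y_q\le0$, and the right group otherwise. By \eqref{eq:lin}, this increases $T$ by at most~$\eta$. If the middle edge remains, then it has positive load and belongs to~$Q$.

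Suppose $i$ and $j$ are neighbors in one group, with $i$ further outside. Exchanging them changes $T$ by $m_iw_j-m_jw_i$. We can therefore sort each group, without increasing $T$, so that the edges of load zero are innermost and the numbers of the others increase outwards.

If there is no middle edge, then the edges of load zero are now consecutive, and the order is $1$-nested. Otherwise, they lie immediately to the left and to the right of~$q$. Moving them across $q$ affects only the term of $q$, which is a concave function of their total width on the left. So they can all be put on one side without increasing $T$, and the order becomes $q$-nested.

For the final order $\pi'$, the upper bound in \eqref{eq:lin} shows that $V_{\pi'}(L,R)$ is at most the final value of $T$, which is at most $V_\pi(L,R)+\eta$.
\qed\end{proof}

\subsection{The approximation algorithm}

Trying every $q$ at every P-node, and every position of the root face, would already give a polynomial algorithm. To keep the running time of~\cite{CH17}, we skip the choices that can gain only little.

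The \emph{items} of a node $\nu$ are its child edges and the vertices of $S_\nu$ other than $c$ and the ends of the parent edge. If $j$ items have positive load, put $\br(\nu):=\max(j-1,0)$. Let $\tau:=\eps k/4$. A child edge $e$ of $\nu$ is \emph{heavy} if
\[
m_e\,n_e>\tau\cdot\br(\nu).
\]
A node is \emph{reachable} if it belongs to $\T_c$ and the path from $\nu_0$ to it uses heavy edges only.

\begin{alg}[MEI with additive error $O(\Delta k+k^2)$]\label{alg:main}
The input consists of $G$, $F$, and a parameter $\eps$, by default $\eps=\frac12$.
\begin{enumerate}[(1)]
\item Compute the block instances. Embed and root the two-vertex blocks arbitrarily. Perform steps (2)--(5) for every other block~$B$.
\item Compute $\T$, the units, the loads, and the heavy edges.
\item Compute a symmetric profile $f_e$ first for all child edges, from the leaves up, and then for the parent edges of the reachable nodes, from the root down. For a real edge, $f_e:=0$. For a virtual edge $e$ with its twin in $S_\mu$, proceed as follows.
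\begin{enumerate}[a)]
\item If $\mu$ is an S- or R-node with an embedded skeleton $S$, put $\tilde f_e(L,R):=\min(V_S(L,R),V_S(R,L))$.
\item If $\mu$ is a P-node, put $\tilde f_e:=\min_{q\in Q}P_q$. Here $Q$ consists of the edge $1$ and of the edges of $S_\mu-\bar e$ with positive load that are heavy or are the parent edge of~$\mu$.
\item Obtain $f_e$ from $\tilde f_e$ by one release for each unit bound to~$e$.
\end{enumerate}
\item For every reachable node $\nu$, compute a number~$\Lambda_\nu$.
\begin{enumerate}[a)]
\item If $\nu$ is an S- or R-node, evaluate the sum \eqref{eq:V} over \emph{all} edges and vertices of $S_\nu$, with $p=d(\rho,\cdot)$. Let $\Lambda_\nu$ be the minimum over the faces $\rho$ of $S_\nu$ incident with~$c$.
\item If $\nu$ is a P-node, apply step (3b) to \emph{all} edges of $S_\nu$, and let $\Lambda_\nu$ be the value at $(0,0)$. An order now stands for a cyclic order, with $\rho$ between its last and its first edge.
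\end{enumerate}
Let $\Lambda_B$ be the least of the numbers~$\Lambda_\nu$.
\item Fix a node, an embedding of its skeleton, and a face $\rho$ that attain~$\Lambda_B$. This assigns potentials $(L,R)$ to the sides of each virtual edge $e$ of that skeleton. Choose an embedding of the next skeleton behind $e$ that attains $\tilde f_e(L,R)$, and continue recursively. The result is a rooted embedding~$\mathcal E_B$.
\item Combine the embeddings $\mathcal E_B$ by Lemma~\ref{lem:blocks}(b), and draw $F$ by Lemma~\ref{lem:draw}.
\end{enumerate}
\end{alg}

\subsection{Approximation guarantee}

Let $\Gamma_e(L,R)$ be the embedding of $H_e$ that the recursion of step (5) produces when it is started at $e$ with the values $(L,R)$. Let $\eta_e$ be the sum of $\tau\cdot\br(\mu)$ over the nodes $\mu$ behind~$e$.

\begin{lemma}\label{lem:invariant}
Let $f_e$ be computed in step {\rm(3)}, and let $|L-R|\le w_e$. Then every embedding $\Gamma$ of $H_e$ satisfies
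\[
C_e^-\big(\Gamma_e(L,R);L,R\big)\ \le\ f_e(L,R)\ \le\ C_e^+(\Gamma;L,R)+\eta_e .
\]
\end{lemma}

\begin{proof}
We use induction along the computation. For a real edge all terms vanish. Let $e$ be virtual with its twin in~$S_\mu$. Denote by $\tilde C_e^\pm$ the costs in which the units bound to $e$ itself are still treated as active.

An embedding $\Gamma$ of $H_e$ consists of an embedding $S$ of $S_\mu$ and of independently chosen embeddings $\Gamma_g$ of the networks $H_g$, $g\ne\bar e$. Each $H_g^*$ is attached only at its two sides, whose distance in $H_g^*$ is~$w_g$. Hence the potentials of the faces and vertices of $S$ are those used in \eqref{eq:V}, and $|p(\alpha_g)-p(\beta_g)|\le w_g$. Inside $H_g$, the potential is the one defined by the values $p(\alpha_g),p(\beta_g)$. Therefore
\begin{equation}\label{eq:split}
\tilde C_e^\pm(\Gamma;L,R)=\sum_{g\ne\bar e}C_g^\pm\big(\Gamma_g;p(\alpha_g),p(\beta_g)\big)+\sum_x m_x\,p(x).
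\end{equation}
We have $\tilde f_e(L,R)=V_S(L,R)$ for the embedding $S$ chosen in step~(5). Moreover, $\tilde f_e\le V_S+\tau\cdot\br(\mu)$ for every~$S$. For a P-node this is Lemma~\ref{lem:parallel}, since a child edge $g$ that is not heavy has $m_gw_g\le m_gn_g\le\tau\cdot\br(\mu)$. Comparing \eqref{eq:V} with \eqref{eq:split}, the induction hypothesis gives both inequalities for $\tilde f_e$ and~$\tilde C_e^\pm$.

Now turn the units bound to $e$ from active to settled, one at a time. For a unit $t$, this decreases the cost $C^-$ of every embedding by $\max(L,R)$. So a release preserves the left inequality, by Lemma~\ref{lem:release}(a). In the cost $C^+$ of a fixed embedding, the term $\min(L+l(x_t),R+r(x_t))$ is replaced by $d(x_t,A_t)=\min(l(x_t),r(x_t))$. The other terms are nondecreasing in $L$ and~$R$. So a release preserves the right inequality, by Lemma~\ref{lem:release}(b).
\qed\end{proof}

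\begin{lemma}\label{lem:root}
Let $\eta_B:=\tau\sum_{\nu\in\T}\br(\nu)$. Every rooted embedding $\mathcal E'$ of $B$ satisfies
\[
C^-(\mathcal E_B)\ \le\ \Lambda_B\ \le\ C^+(\mathcal E')+2\eta_B .
\]
\end{lemma}

\begin{proof}
Let $\nu$ be reachable. Every bound unit is settled in an edge of~$S_\nu$. Hence, if the root face is a face of $S_\nu$, then $C^\pm$ splits as in \eqref{eq:split}, with the sums taken over all edges and vertices of $S_\nu$ and with $p=d(\rho,\cdot)$. For a P-node, both vertices of $S_\nu$ have potential zero. Lemma~\ref{lem:invariant} now gives the left inequality. Together with Lemma~\ref{lem:parallel}, it also gives
\begin{equation}\label{eq:reach}
\Lambda_B\le C^+(\Gamma,\rho)+\eta_B\quad\text{if $\rho$ is a face of the skeleton of a reachable node.}
\end{equation}

Let $\mathcal E'=(\Gamma,\rho)$ be arbitrary. Descend from $\nu_0$ as long as $\rho$ is an inner face of the network of a heavy child edge. A network with the inner face $\rho$ contains $c$, necessarily as a pole, so we stop at a reachable node~$\nu$. If $\rho$ is a face of $S_\nu$, then \eqref{eq:reach} applies. Otherwise, $\rho$ is an inner face of $H_e$ for a child edge $e$ of $\nu$ that is not heavy. Both sides $\alpha,\beta$ of $e$ are incident with~$c$.

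Put $a:=d(\rho,\alpha)$ and $b:=d(\rho,\beta)$. Let $\rho'$ be $\alpha$ with probability $b/(a+b)$, and $\beta$ otherwise. Consider a free unit located at~$x$. If $x$ is a pole of $H_e$, then $d(x,\rho')=0$. If $x\notin V(H_e)$, then a shortest dual path from $x$ to $\rho$ contains a side of $e$, say~$\alpha$. Since $d(x,\beta)\le d(x,\alpha)+a+b$, the expectation of $d(x,\rho')$ is at most $d(x,\alpha)+a=d(x,\rho)$. At most $m_e$ free units remain, and each of them has $d(x,\rho')\le n_e$. The terms of the bound units in $C^+$ do not depend on the root face. So, for one of the two choices of $\rho'$,
\[
C^+(\Gamma,\rho')\le C^+(\Gamma,\rho)+m_en_e\le C^+(\Gamma,\rho)+\eta_B .
\]
Applying \eqref{eq:reach} to $\rho'$ finishes the proof.
\qed\end{proof}

\begin{claimx}\label{clm:branch}
The sum of $\br(\nu)$ over the nodes of all the SPR-trees is at most~$2k$.
\end{claimx}

\begin{proof}
Form one rooted tree on the vertices of $G$ and the nodes of all the SPR-trees. The children of a node are its children in its SPR-tree and its vertex items. The root node of a block $B$ is a child of $c_B$, and so is the non-root vertex of a two-vertex block~$B$. By Definitions~\ref{def:block} and~\ref{def:units}, every item of positive load corresponds to a child whose subtree contains an end of an edge of~$F$. The paths from these ends to $v_0$ form a tree with at most $2k$ leaves. In that tree, the numbers of children of the non-leaves, each decreased by one, sum to less than~$2k$.
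\qed\end{proof}

\begin{theorem}\label{thm:D}
The embedding $\Gamma$ of $G$ computed by Algorithm~\ref{alg:main} satisfies
\[
D(\Gamma)\le D^*+4\delta k+\eps k^2 .
\]
\end{theorem}

\begin{proof}
Let $\mathcal E'$ minimize $\lowc_B$. Lemmas~\ref{lem:units} and~\ref{lem:root} give
\[
\upc_B(\mathcal E_B)\le\lowc_B(\mathcal E')+4\delta|F_B|+2\eta_B .
\]
We sum over the blocks. By Lemma~\ref{lem:blocks} and Claim~\ref{clm:branch},
\[
D(\Gamma)\le D^*+2\delta(k-k_1)+4\delta k_1+4\tau k\le D^*+4\delta k+\eps k^2,
\]
as required.
\qed\end{proof}

By Lemma~\ref{lem:draw}, the output has at most $D^*+4\delta k+\binom k2+\eps k^2$ crossings. Since $D^*\le\ins(G,F)$ and $\eps\le\frac12$, this proves~\eqref{eq:main} and its refinement.

\subsection{Runtime of Algorithm~\ref{alg:main}}

Steps (1) and (2) take $O(n)$ time per edge of $F$, and step (6) takes $O(kn+k^2)$ time. There are at most $2k$ releases altogether, which cost $O(k^2)$. The widths are obtained along with the profiles. Step (5) visits each node once and retraces a computation already made there. It remains to bound steps (3a), (3b) and~(4).

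Let $\nu$ have $h$ heavy child edges, and put $b:=\br(\nu)$. Heavy edges have positive load, so $h\le b+1\le2k$. At most $b+4$ edges and vertices of $S_\nu$ have positive load. The skeleton $S_\nu$ is used at most $h+1$ times in step (3), and at most once in step~(4).
\begin{itemize}
\item Step (3a) costs $O(|S_\nu|+(b+1)k)$, by Claims~\ref{clm:min} and~\ref{clm:compose}.
\item Steps (3b) and (4b) merge and sort the edges, and then run the recurrence \eqref{eq:rec} for at most $h+2$ values of~$q$. This costs $O(|S_\nu|+(h+2)(b+1)k)$.
\item In step (4a), we compute the dual distances from every vertex of positive load and from both sides of every edge of positive load. Each face $\rho$ is then evaluated in $O(k)$ time, since the other edges contribute a constant. This costs $O(k|S_\nu|)$.
\end{itemize}
The total for $\nu$ is $O\big(k|S_\nu|+k(h+2)^2(b+1)\big)$. If $h\le1$, this is $O(k|S_\nu|)$. If $h\ge2$, then $b\ge1$, and it is $O\big(k|S_\nu|+k\,h(h-1)b\big)$.

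Two distinct heavy edges $e,g$ of $\nu$ satisfy $m_en_g+m_gn_e\ge2\sqrt{m_en_e\,m_gn_g}>2\tau b$. Hence
\[
\tau\,h(h-1)b\ \le\ \sum_{e\ne g}m_en_g,
\]
where the sum runs over ordered pairs of child edges of~$\nu$. It counts pairs consisting of a unit and an edge of $B$ that lie in different child networks of~$\nu$. Each such pair is counted at one node at most. So the numbers $h(h-1)b$ sum, over all nodes of all blocks, to at most $2kn/\tau=8n/\eps$. The skeletons have total size $O(n)$, and the overall time is $O(kn/\eps+k^2)$.

\section{Tightness of the Approximation Guarantee}

We now prove Theorem~\ref{thm:hard}, with one construction for each of the two error terms. Let $X$ be a simple graph with $m\ge2$ edges and no isolated vertex, and let $\mc(X)\ge m/2$ be the size of its maximum cut. By \cite{ALMSS98,PY91}, there is a constant $0<\gamma<1$ such that approximating $\mc(X)$ with additive error $\gamma m$ is NP-hard.

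\subsection{The term $\Delta k$}

\begin{lemma}\label{lem:necklace}
Given $X$ and an integer $w\ge1$, one can construct in time polynomial in $m$ and $w$ an instance with $G$ biconnected, $G+F$ simple, $\Delta=2w+2$ and $k=m$, such that
\[
0\le\ins(G,F)-w\big(m-\mc(X)\big)\le\tbinom k2 .
\]
\end{lemma}

\begin{proof}
Let $V(X)=\{1,\dots,N\}$. Take a cycle $a_1\dots a_N$, with indices modulo~$N$. Replace each edge $a_ia_{i+1}$ by a \emph{bead}: a path $y_i^0\dots y_i^w$ all of whose vertices are joined to both $a_i$ and~$a_{i+1}$. This is~$G$. For every edge $ij$ of $X$ with $i<j$, put $y_i^0y_j^w$ into~$F$.

A bead together with the edge $a_ia_{i+1}$ is triconnected. So an embedding of $G$ amounts to choosing, for each $i$, which of the two faces of the cycle is incident with~$y_i^0$. The other face is then incident with~$y_i^w$. The embeddings thus correspond to the cuts of~$X$. Each bead has width $w+1$, and within the bead both $y_i^0$ and $y_i^w$ are at dual distance $w$ from the opposite side. Hence $d(y_i^0,y_j^w)$ is $0$ if $ij$ is in the cut, and $w$ otherwise. It follows that $D^*=w(m-\mc(X))$, and Lemma~\ref{lem:draw} gives the claim.
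\qed\end{proof}

\subsection{The term $k^2$}

We first recall the reduction of Dahlhaus et al.~\cite{DJPSY94} to the three-terminal cut problem. Start with $V(X)$ and three terminals $t_1,t_2,t_3$. For each edge $xy$ of $X$, add a hexagon $x\,u\,v\,y\,u'\,v'$ with four new vertices and with edges of weight~$1$. Then join $x,y$ to $t_1,t_2$, join $u,u'$ to $t_1,t_3$, and join $v,v'$ to $t_2,t_3$, by edges of weight~$4$. Merge parallel edges, adding their weights. The resulting graph $Y$ is connected and has total weight~$54m$. Let $\zeta$ be the least weight of an edge set that separates the three terminals from each other. Then
\begin{equation}\label{eq:zeta}
\zeta=28m-\mc(X).
\end{equation}
Indeed, in an optimal partition every non-terminal lies with one of its two adjacent terminals, since moving it there gains $4$ and loses at most $2$ per hexagon. The edges of weight $4$ then cost $24$ per hexagon. The hexagon itself costs $3$ if $x$ and $y$ are separated, and $4$ otherwise.

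The next lemma uses Cabello's frame~\cite{Cab13}. We give its edges a weight that is only linear in $m$, which makes the gap quadratic in the total weight.

\begin{lemma}\label{lem:path}
Fix an integer $M\ge28$. Given $X$, one can construct in polynomial time an instance with $G$ a path, $G+F$ simple and $k=(30M+108)m^3$, such that
\[
\zeta\ \le\ \frac{\ins(G,F)}{Mm^5}\ \le\ \zeta+\frac{1458\,m}{M}+O(1).
\]
\end{lemma}

\begin{proof}
The \emph{frame} consists of a hexagon $a_1t_3a_2t_1a_3t_2$, a triangle $b_1b_2b_3$, a vertex $a_0$, and the edges $a_0a_i$ and $a_ib_i$ for $i=1,2,3$. It is a subdivision of a triconnected planar graph, and no face of its unique embedding is incident with two terminals. Let $Z$ be the union of $Y$ and the frame, where each of the $15$ frame edges has weight~$Mm$.

Replace each edge of $Z$ of weight $\omega$ by a bundle of $m^2\omega$ paths of length two, and let $F$ consist of the edges of all these paths. Then $k=2m^2(15Mm+54m)$. Let $G$ be a path that first visits $V(Z)$ and then the middle vertices, bundle by bundle. We choose the first bundle not to be incident with the last vertex of $V(Z)$, so $G+F$ is simple.

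\emph{Lower bound.} Take an optimal solution, and choose one path from each bundle independently and uniformly at random. Let $\chi$ be the sum of $\omega\omega'$ over all pairs of edges of $Z$, of weights $\omega$ and $\omega'$, whose chosen paths cross. The expectation of $\chi$ is at most $\ins(G,F)/m^4$. If two frame edges cross, then $\chi\ge(Mm)^2\ge Mm\zeta$. Otherwise, after shortcutting self-crossings of the chosen paths, the frame is embedded. Every path of $Y$ between two terminals then crosses the frame. So the edges of $Y$ that cross the frame have weight at least $\zeta$, and again $\chi\ge Mm\zeta$. Hence $\ins(G,F)\ge Mm^5\zeta$.

\emph{Upper bound.} Draw the frame with straight edges, as a regular hexagon with center $a_0$ inside a large triangle. Take an optimal partition of~$Y$. Place the vertices in the part of $t_i$ inside the hexagon, close to $t_i$ and in general position, and draw $Y$ with straight edges. An edge of $Y$ crosses the frame once if it is cut, and not at all otherwise. Counting each crossing with the product of the two weights gives at most $Mm\zeta+\frac12(54m)^2=Mm\zeta+1458m^2$.

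Mark an interior point, other than a crossing, on each edge of~$Z$. A planar graph on $N$ vertices has a plane drawing with prescribed vertex positions and $O(N)$ bends per edge~\cite{PW01}. So some simple polygonal arc with $O(m^2)$ segments visits $V(Z)$ and the marked points in the order given by~$G$. After adding and perturbing bends, none of its segments is parallel to an edge of~$Z$. Draw $G$ along this arc, with the middle vertices of each bundle on a very short straight piece at its marked point. Draw $F$ with straight edges.

Two paths of the bundles now cross only if the corresponding edges of $Z$ do, and then only once. Each edge of $F$ crosses each segment of the arc at most once. The total is at most $m^4(Mm\zeta+1458m^2)+O(m^2k)$, and $m^2k=O(Mm^5)$.
\qed\end{proof}

\begin{proof}[of Theorem~\ref{thm:hard}]
Put $M:=\lceil3\cdot1458/\gamma\rceil$ and $M':=4/\gamma$. Given $X$, let $k:=(30M+108)m^3$ and $\Delta:=\Delta(k)$. We show that an estimate of $\ins(G,F)$ with error $c_0(\Delta k+k^2)$, for a suitable instance with $|F|=k$, yields $\mc(X)$ with error~$\gamma m$.

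If $\Delta\ge M'k$, apply Lemma~\ref{lem:necklace} to $k/m$ disjoint copies of $X$, with $w:=\lfloor\Delta/2\rfloor-1\ge\Delta/4$. Dividing the estimate by $wk/m$ gives $m-\mc(X)$ with error at most
\[
\frac{4m}{\Delta k}\Big(\frac{k^2}2+c_0(\Delta k+k^2)\Big)\le\Big(\frac\gamma2+8c_0\Big)m .
\]
If $\Delta<M'k$, apply Lemma~\ref{lem:path}, in which $G$ has maximum degree~$2$. Dividing the estimate by $Mm^5$ gives $\zeta=28m-\mc(X)$ with error at most
\[
\frac{\gamma m}3+O(1)+c_0(M'+1)\frac{(30M+108)^2}{M}\,m .
\]
For a sufficiently small $c_0$, depending only on $\gamma$, both errors are at most $\gamma m$ for all large~$m$.
\qed\end{proof}

\subsection{Disconnected graphs}

\begin{proposition}\label{prop:disc}
For every fixed integer $a\ge1$, it is NP-hard to approximate $\ins(G,F)$ with additive error $k^a$ if $G$ may be disconnected, even for $\Delta=4$.
\end{proposition}

\begin{proof}
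Replace each edge of $Y$ of weight $\omega$ by $\omega$ paths of length two. The resulting connected graph $Y'$ has $k=108m$ edges, and its minimum three-terminal cut has size~$\zeta$. Put $\ell:=k^{a+3}$. Let $\Theta$ be the Cartesian product of a cycle of length $3\ell$ and a path of length $2\ell k$, with the two end faces triangulated. Its dual $G_0$ is triconnected and has maximum degree~$4$. Choose equally spaced vertices $q_1,q_2,q_3$ on the middle cycle of~$\Theta$. Identify $t_i$ with a vertex of $G_0$ on the face~$q_i$. Let $G$ consist of $G_0$ and the other vertices of $Y'$ as isolated vertices, and let $F:=E(Y')$.

Placing the parts of an optimal partition into the faces $q_i$, and exchanging arcs as usual, shows that $\ins(G,F)\le\ell\zeta+\binom k2$.

Conversely, take any solution. Map each isolated vertex to the face containing it, and map $t_i$ to~$q_i$. An edge of $F$ with $j$ crossings gives a walk of length at most $j+2$ in $\Theta$ between the images of its ends. Suppose that these walks have total length less than $\ell\zeta\le\ell k$. Since $Y'$ is connected, they then avoid the end cycles, and we project them to the middle cycle. The edges of this cycle form $\ell$ disjoint triples, each of which separates $q_1,q_2,q_3$ from each other. Every triple is therefore used by at least $\zeta$ walks, a contradiction. Hence $\ins(G,F)\ge\ell\zeta-2k$.

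An estimate with error $k^a$ thus determines $\zeta$, and so $\mc(X)$ by~\eqref{eq:zeta}.
\qed\end{proof}

\section{Crossing Number Approximations}

The passage from insertion to the crossing number is the same as in~\cite{CH17}. It rests on the inequality $\ins(G,F)\le2k\delta\cdot\crg(G+F)+\binom k2$ from~\cite{CHM12}. Its last term accounts for the crossings within $F$, and its first term bounds the crossings between $F$ and~$G$. In our notation, the latter bound reads as follows.

\begin{theorem}[Chimani et al.~\cite{CHM12}; see also Section~4 of~\cite{CH17}]
For a connected planar graph $G$ and a set $F$ of $k$ new edges, $D^*\le2k\delta\cdot\crg(G+F)$.
\end{theorem}

By Theorem~\ref{thm:D} and Lemma~\ref{lem:draw}, Algorithm~\ref{alg:main} therefore draws $G+F$ with at most
\[
2k\delta\cdot\crg(G+F)+4k\delta+\tbinom k2+\eps k^2
\]
crossings. This gives \eqref{eq:maincr} and completes the proof of Theorem~\ref{thm:main}. If $G+F$ is not planar, the bound is at most $3\Delta k\cdot\crg(G+F)+k^2$. It then has the same order as the guarantee of~\cite{CHM12} for an \emph{exact} solution of MEI.

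\section{Conclusions}

Unless $\mathrm P=\mathrm{NP}$, the best additive error achievable in polynomial time for inserting $k$ edges into a connected planar graph is $\Theta(\Delta k+k^2)$, and it is reached in $O(kn+k^2)$ time. The factor $\log k$ in the earlier guarantee came from comparing with the edges inserted one at a time.

We have not determined the best constants in front of $\Delta k$ and $k^2$, and the constant of our lower bound is small. It also remains to be seen how the algorithm compares with that of~\cite{CH17} on practical instances.

\end{document}
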